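\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{KR}{Kac-Rice Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Den}{Den}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ric}{Ric}

\title[Zeros and critical points of random waves]{A Short Proof of the Variance Bounds for Zeros and Critical Points of Monochromatic Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

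\begin{abstract}
Canzani and Hanin found the asymptotic mean, and bounded the variance, of linear statistics of the zeros and critical points of monochromatic random waves of frequency $\lambda$ on a compact Riemannian $n$-manifold. We give a short proof of their theorem. It treats zeros and critical points together, needs no hypothesis on the decay of correlations, and improves their variance bound from $O(\lambda^{-(n-1)/2})$ to $O(\lambda^{-(n-1)})$.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the main theorem of Canzani and Hanin \cite{CH} on the zeros and critical points of random waves. Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge2$. We fix a real orthonormal basis $\{\varphi_j\}$ of $L^2(M,g)$ with $\Delta_g\varphi_j=\lambda_j^2\varphi_j$, $\lambda_j\ge 0$, and let $H_\lambda$ be the span of those $\varphi_j$ for which $\lambda_j\in[\lambda,\lambda+1]$. The \emph{monochromatic random wave} of frequency $\lambda$ is
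\[
\phi_\lambda=\frac1{\sqrt{\dim H_\lambda}}\sum_{\lambda_j\in[\lambda,\lambda+1]}a_j\varphi_j,
\]
with independent standard Gaussian coefficients $a_j$. This model is due to Zelditch \cite{Zel} and is motivated by Berry's description \cite{Berry} of chaotic eigenfunctions. For a function $\psi$ on $M$ we study
\[
Z_\lambda(\psi)=\int_{\{\phi_\lambda=0\}}\psi\,d\mathcal H^{n-1}
\qquad\text{and}\qquad
\Crit_\lambda(\psi)=\sum_{d\phi_\lambda(x)=0}\psi(x),
\]
where $\mathcal H^{d}$ is $d$-dimensional Hausdorff measure. Our hypothesis is isotropic scaling, which says that at the scale of a wavelength $\phi_\lambda$ resembles Berry's Euclidean wave.

\begin{theorem}\label{T:main}
Let $(M,g)$ be a manifold of isotropic scaling (Definition \ref{D:IS}), and let $\psi:M\to\R$ be bounded and measurable. Then
\begin{align}
\lim_{\lambda\to\infty}\E\big[\lambda^{-1}Z_\lambda(\psi)\big]&=\frac1{\sqrt{\pi n}}\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)}\int_M\psi\,dv_g,\label{E:meanZ}\\
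\lim_{\lambda\to\infty}\E\big[\lambda^{-n}\Crit_\lambda(\psi)\big]&=C_n\int_M\psi\,dv_g,\label{E:meanC}
\end{align}
where $C_n>0$ depends only on $n$. Moreover, there is $C=C(M,g)$ such that for all large $\lambda$
\begin{equation}\label{E:var}
\Var\big[\lambda^{-1}Z_\lambda(\psi)\big]+\Var\big[\lambda^{-n}\Crit_\lambda(\psi)\big]\le\frac{C\,\sup|\psi|^2}{\dim H_\lambda}.
\end{equation}
\end{theorem}

To turn \eqref{E:var} into a power of $\lambda$ one inserts the Weyl bound
\begin{equation}\label{E:Weyl}
\dim H_\lambda\ge c\lambda^{n-1}\qquad\text{for all large }\lambda.
\end{equation}
This bound is used without proof in the last step of \cite{CH}. So as not to add a hypothesis, we derive it from the definition of isotropic scaling given there (Proposition \ref{P:Weyl}). This gives the following.

\begin{corollary}\label{C:main}
Suppose $(M,g)$ is a manifold of isotropic scaling in the sense of \cite[Def.~1]{CH}. Then \eqref{E:meanZ} and \eqref{E:meanC} hold for every bounded measurable $\psi$, and
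\[
\Var\big[\lambda^{-1}Z_\lambda(\psi)\big]=O(\lambda^{-(n-1)}),\qquad
\Var\big[\lambda^{-n}\Crit_\lambda(\psi)\big]=O(\lambda^{-(n-1)}).
\]
\end{corollary}

Corollary \ref{C:main} contains \cite[Thm.~1]{CH}. That theorem consists of \eqref{E:meanZ}, \eqref{E:meanC} and, under the additional assumption of short-range correlations, the bound $O(\lambda^{-(n-1)/2})$ for both variances.

\subsection{Prior results}
The mean nodal volume on aperiodic and Zoll manifolds was studied by Zelditch \cite{Zel}. For exact eigenfunctions on flat tori, Rudnick and Wigman \cite{RW} bounded the normalized variance by the inverse square root of the dimension of the eigenspace. Precise variance asymptotics are known for the nodal length on $S^2$ \cite{Wig} and $\mathbb T^2$ \cite{KKW}, and for the number of critical points on $S^2$ \cite{CW}. For spectral windows of polynomially growing width, Gass \cite{Gass} proved a strong law for the nodal volume on any compact manifold.

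Apart from \cite{CH}, the closest work is that of Stecconi and Todino on nodal volumes. In \cite{ST1} they bound the variance of each Wiener chaos component by an integral of a power of the covariance of the $1$-jet. In \cite{ST2} they combine this expansion with the Kac-Rice formula and Keeler's refined Weyl law \cite{Kee}. For the normalized nodal volume on manifolds without conjugate points they obtain the variance bound $O(\lambda^{1-n}/\log\lambda)$, which is sharper than ours in that case. They also prove a general variance bound under assumptions of correlation decay.

\subsection{Isotropic scaling}
Let $\Pi_\lambda(x,y)=\E[\phi_\lambda(x)\phi_\lambda(y)]$. Identify $T_xM$ with $\R^n$ by an orthonormal frame and set
\[
\Pi^x_\lambda(u,v)=\Pi_\lambda\big(\exp_x(u/\lambda),\exp_x(v/\lambda)\big).
\]

\begin{definition}\label{D:IS}
We call $(M,g)$ a \emph{manifold of isotropic scaling} if $H_\lambda\ne\{0\}$ for all large $\lambda$ and there is $\kappa>0$ such that, for all multi-indices with $|\alpha|,|\beta|\le3$,
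\begin{equation}\label{E:IS}
\partial_u^\alpha\partial_v^\beta\Big[\Pi_\lambda^x(u,v)-\kappa\int_{S^{n-1}}e^{i\langle u-v,\omega\rangle}d\omega\Big]_{u=v=0}\longrightarrow0
\end{equation}
as $\lambda\to\infty$, uniformly in $x\in M$. Here $d\omega$ is surface measure.
\end{definition}

This is weaker than \cite[Def.~1]{CH}, which has $\kappa=1$ and requires convergence of all derivatives on balls of radius $o(\lambda)$. Since $\int_M\Pi_\lambda(x,x)\,dv_g=1$, we necessarily have
\begin{equation}\label{E:kappa}
\kappa^{-1}=\vol_g(M)\,|S^{n-1}|.
\end{equation}
We allow any $\kappa$ so that the volume of $M$ is unrestricted. Let $G^t$ denote the geodesic flow on $S^*M$.

\begin{proposition}\label{P:Weyl}
Let $(M,g)$ be a manifold of isotropic scaling. If $G^{2\pi}\neq\mathrm{id}$, or if $\kappa=1$, then \eqref{E:Weyl} holds.
\end{proposition}

Corollary \ref{C:main} is immediate from Theorem \ref{T:main} and Proposition \ref{P:Weyl}.

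\begin{remark}
The geometric criterion for isotropic scaling used in \cite{CH} is that, at each point, the directions of geodesic loops form a null set \cite{CH18}. It implies $G^{2\pi}\ne\mathrm{id}$, so the bounds of Corollary \ref{C:main} hold on all such manifolds, whatever their volume. If both $\kappa\ne1$ and $G^{2\pi}=\mathrm{id}$, Theorem \ref{T:main} still applies, but we do not prove \eqref{E:Weyl}.
\end{remark}

\subsection{Novel aspects of the proof}
Let $\rho(x,y)$ be the size of the covariance between the rescaled jets of $\phi_\lambda$ at $x$ and $y$. We cut $M$ into cells whose diameter is a small fixed fraction of a wavelength. We then show that the covariance of the contributions of \emph{any} two cells is at most a constant times the integral of $\rho^2$ over their product. If $\rho$ is small on the product, this follows from the Kac-Rice formula. If not, the integral is bounded below, and the Cauchy-Schwarz inequality suffices. Finally, the total integral of $\rho^2$ is computed from the orthonormality of the $\varphi_j$.

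Strongly correlated pairs of points therefore never have to be located or analyzed. This removes from the proof in \cite{CH} the short-range assumption, the multi-point non-degeneracy results and their spherical harmonic expansions, the local limit theorems, and the inclusion-exclusion over mesoscopic balls. In contrast with \cite{ST2}, we need no chaos expansion and no rate of convergence in \eqref{E:IS}.

The individual devices are not new. Separating singular from non-singular cells goes back to work on the torus \cite{ORW,RW,KKW}, and treating the singular pairs by Cauchy-Schwarz is the ``approximate Kac-Rice'' method described in \cite{RWY}. Our estimate near the diagonal is the two-point case of the method of divided differences \cite{Cuz,BMM,GS,AL}. The $L^2$ bound on the covariance and the vanishing of the linear term in the two-point function both appear in \cite{CH}, with different proofs. Our contribution is to observe that these devices suffice on a general manifold, using only data on the diagonal.

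\subsection{Outline}
Section \ref{S:jets} sets up the rescaled field and the Kac-Rice formula. Section \ref{S:local} contains two local estimates, from which we deduce Theorem \ref{T:main} in Section \ref{S:global}. Section \ref{S:Weyl} proves Proposition \ref{P:Weyl}. It is independent of the other sections and can be skipped by a reader who takes \eqref{E:Weyl} for granted, as is done in \cite{CH}.

\section{Analysis of the Rescaled Wave}\label{S:jets}

In Sections \ref{S:jets}--\ref{S:global}, $\lambda$ is large and the positive constants $c,C$ depend only on $(M,g)$. Distances, norms, frames and Hausdorff measures refer to the metric $\lambda^2g$ unless $g$ is indicated, and $dx=\lambda^ndv_g$ is its volume element. This metric has curvature $O(\lambda^{-2})$, and its balls of radius at most $1$ are uniformly bi-Lipschitz to Euclidean balls via the exponential map.

Put $f=\vol_g(M)^{1/2}\phi_\lambda$. We treat two cases at once:
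\[
F=f,\quad k=1\quad\text{(zeros)},\qquad\qquad F=df,\quad k=n\quad\text{(critical points)}.
\]
In each case $F$ is a Gaussian section of a vector bundle of rank $k$. Let $\nu$ be the restriction of $\mathcal H^{n-k}$ to $\{F=0\}$. By scaling,
\begin{equation}\label{E:scale}
\lambda^{-n}\nu(\psi)=\lambda^{-1}Z_\lambda(\psi)\quad(k=1),\qquad
\lambda^{-n}\nu(\psi)=\lambda^{-n}\Crit_\lambda(\psi)\quad(k=n).
\end{equation}

\subsection{Non-degeneracy of the jet}
Let $J(x)=(F(x),\nabla F(x))$. In an orthonormal frame at $x$, this is a centered Gaussian vector in the Euclidean space $\R^k\oplus W$. Here $W=\R^n$ if $k=1$, and $W$ is the space of symmetric $n\times n$ matrices if $k=n$. The next lemma records all that we need from \eqref{E:IS}.

\begin{lemma}\label{L:jet}
The covariance matrix of $J(x)$ converges, uniformly in $x$, to a positive definite matrix $\Sigma_\infty$ depending only on $n$ and $k$. In particular, its eigenvalues lie in a fixed interval $[c_0,c_0^{-1}]$ with $c_0>0$. Moreover, $\E|\nabla J(x)|^2\le C$.
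\end{lemma}

\begin{proof}
Use normal coordinates for $\lambda^2g$ centered at $x$. By \eqref{E:IS} and \eqref{E:kappa}, for every real polynomial $P$ of degree at most $3$,
\begin{equation}\label{E:P}
\E\,|P(\partial)f(0)|^2\longrightarrow\frac1{|S^{n-1}|}\int_{S^{n-1}}|P(i\omega)|^2\,d\omega
\end{equation}
uniformly in $x$. At the origin, $\nabla f$ and $\nabla^2f$ equal the coordinate derivatives, and $\nabla^3f$ differs from them by $O(\lambda^{-2})|\nabla f|$. This gives the convergence and the bound on $\nabla J$.

A linear functional of $J(x)$ has the form $P(\partial)f(0)$, where $P(\xi)=a+b\cdot\xi$ if $k=1$, and $P(\xi)=b\cdot\xi+\xi\cdot A\xi$ with $A$ symmetric if $k=n$. Then $|P(i\omega)|^2$ equals $a^2+(b\cdot\omega)^2$ or $(b\cdot\omega)^2+(\omega\cdot A\omega)^2$. It vanishes on the whole sphere only if $P=0$, so $\Sigma_\infty$ is positive definite.
\end{proof}

\subsection{The Kac-Rice formula}
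Write $\Jac L=\det(LL^*)^{1/2}$ for a linear map $L$ between Euclidean spaces, and $\Den_X$ for the density of a random vector $X$. We use the following standard result; see \cite[Prop.~6.17]{AL}, or \cite[Ch.~6]{AW} for the Euclidean case.

\begin{KR}
Let $s$ be a smooth centered Gaussian section of a Euclidean vector bundle of rank $\ell$, with a metric connection, over a Riemannian manifold $U$ of dimension $d\ge\ell$. Suppose that $s(z)$ is non-degenerate for each $z\in U$. Then for every Borel function $h\ge0$,
\[
\E\int_{\{s=0\}}h\,d\mathcal H^{d-\ell}=\int_Uh(z)\,\Den_{s(z)}(0)\,\E\big[\Jac\nabla s(z)\,\big|\,s(z)=0\big]\,dz.
\]
\end{KR}

Taking $s=F$ gives $\E\nu=K_1(x)\,dx$, where
\begin{equation}\label{E:K1}
K_1(x)=\int_W\Jac(w)\,\Den_{J(x)}(0,w)\,dw\le C.
\end{equation}
In particular, a given set of volume zero is almost surely $\nu$-null, so we may assume that $\psi$ is Borel.

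Since $F(x)$ is non-degenerate for every $x$, Sard's theorem, applied to the coefficients $a_j$ as parameters, shows that $\{F=0\}$ is almost surely a submanifold of codimension $k$. Now take $s(x,y)=(F(x),F(y))$ on the open set $U\subset M\times M$ where this vector is non-degenerate. The zero set of $s$ carries the measure $\nu\otimes\nu$, and $\nabla s$ is block diagonal. Hence $\E[\nu\otimes\nu]=K_2(x,y)\,dx\,dy$ on $U$, where
\begin{equation}\label{E:K2}
K_2(x,y)=\Den_{F(x),F(y)}(0,0)\;\E\big[\Jac\nabla F(x)\,\Jac\nabla F(y)\,\big|\,F(x)=F(y)=0\big].
\end{equation}

\section{Local Results: Two Estimates on $K_2$}\label{S:local}

\subsection{Nearby points}

\begin{lemma}\label{L:near}
There is $\delta_0\in(0,1]$, independent of $\lambda$, such that $\E[\nu(Q)^2]\le C$ for every Borel set $Q$ of diameter at most $\delta_0$.
\end{lemma}

\begin{proof}
Let $x\neq y$ be points at distance $r\le\delta_0$, and let $e$ be the unit vector at $x$ tangent to the minimizing geodesic to $y$. Identify the fibers along this geodesic by parallel transport, and put $D=(F(y)-F(x))/r$. Taylor's formula with integral remainder and Lemma \ref{L:jet} give
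\begin{equation}\label{E:D}
\E|D-\nabla_eF(x)|^2\le Cr^2.
\end{equation}

By Lemma \ref{L:jet}, the covariance of $(F(x),\nabla_eF(x))$ is at least $c_0/2$ times the identity. Indeed, if $k=1$ this vector consists of two coordinates of $J(x)$ in a suitable frame. If $k=n$, then $b\cdot\nabla_eF(x)$ is the inner product of $\nabla F(x)$ with $\frac12(b\otimes e+e\otimes b)$, whose squared norm is at least $|b|^2/2$. By \eqref{E:D}, if $\delta_0$ is small then the covariance of $(F(x),D)$ is also bounded below. Thus $(x,y)\in U$ and
\[
\Den_{F(x),F(y)}(0,0)=r^{-k}\Den_{F(x),D}(0,0)\le Cr^{-k}.
\]

Conditioning on $F(x)=F(y)=0$ keeps all our variables centered and Gaussian, and does not increase their variances. Each conditional moment of $|\nabla F(x)|$ and $|\nabla F(y)|$ is therefore bounded. If $k=1$, this gives $K_2(x,y)\le Cr^{-1}$. If $k=n$, we use
\[
\Jac\nabla F(x)\le|\nabla_eF(x)|\,|\nabla F(x)|^{n-1}.
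\]
Under the conditioning $D=0$, so by \eqref{E:D} the conditional second moment of $\nabla_eF(x)=\nabla_eF(x)-D$ is at most $Cr^2$. By Cauchy-Schwarz, the expectation in \eqref{E:K2} is at most $Cr$. Since $n\ge2$ and $r\le1$, in both cases
\[
K_2(x,y)\le Cr^{1-n}.
\]

The integral of this bound over $Q\times Q$ is at most $C$. It remains to add the $\nu\otimes\nu$ measure of the diagonal of $Q\times Q$. This is $0$ if $k=1$ and $\nu(Q)$ if $k=n$, and $\E\nu(Q)\le C$ by \eqref{E:K1}.
\end{proof}

\subsection{Weakly correlated points}
Define
\[
\rho(x,y)=\big\|\E[J(x)\otimes J(y)]\big\|,
\]
where $\|\cdot\|$ is the Hilbert-Schmidt norm. This does not depend on the frames. By Lemma \ref{L:jet} and Cauchy-Schwarz, the covariant derivatives of $\E[J(x)\otimes J(y)]$ in $x$ and in $y$ are bounded. Hence there is $L$, independent of $\lambda$, such that
\begin{equation}\label{E:Lip}
|\rho(x,y)-\rho(x',y')|\le L\big(d(x,x')+d(y,y')\big).
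\end{equation}

\begin{lemma}\label{L:far}
Let $\eta=c_0/2$. If $\rho(x,y)\le\eta$, then $(x,y)\in U$ and
\[
|K_2(x,y)-K_1(x)K_1(y)|\le C\rho(x,y)^2.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_x$ and $\Sigma_y$ be the covariance matrices of $J(x)$ and $J(y)$. For a square matrix $R$ of the same size with $\|R\|\le\eta$, the eigenvalues of
\[
\begin{pmatrix}\Sigma_x&R\\R^T&\Sigma_y\end{pmatrix}
\]
lie in $[\eta,c_0^{-1}+\eta]$. Let $p_R$ be the centered Gaussian density with this covariance, and set
\[
\Phi(R)=\int_W\int_W\Jac(w)\Jac(w')\,p_R(0,w,0,w')\,dw\,dw'.
\]
For $R=\E[J(x)\otimes J(y)]$, the function $p_R$ is the density of $(J(x),J(y))$. Hence $(x,y)\in U$ and $\Phi(R)=K_2(x,y)$. Also $\Phi(0)=K_1(x)K_1(y)$.

By the eigenvalue bounds, $p_R(z)$ and its first two derivatives in $R$ are bounded by $Ce^{-c|z|^2}$. As $\Jac$ grows polynomially, the second derivatives of $\Phi$ are bounded by $C$. The substitution $w'\mapsto-w'$ shows that $\Phi(-R)=\Phi(R)$. Thus $d\Phi(0)=0$, and $|\Phi(R)-\Phi(0)|\le C\|R\|^2$.
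\end{proof}

\section{Global Result: Proof of Theorem \ref{T:main}}\label{S:global}

\subsection{The means}
The integral in \eqref{E:K1} is a continuous, positive function of the positive definite covariance matrix of $J(x)$. By Lemma \ref{L:jet}, $K_1$ converges uniformly to a constant $K_\infty>0$ depending only on $n$ and $k$. Therefore
\[
\E[\lambda^{-n}\nu(\psi)]=\int_M\psi K_1\,dv_g\longrightarrow K_\infty\int_M\psi\,dv_g.
\]
By \eqref{E:scale}, the case $k=n$ is \eqref{E:meanC}. For $k=1$, \eqref{E:P} gives $\Sigma_\infty=\operatorname{diag}(1,\frac1n,\dots,\frac1n)$. With $\gamma$ a standard Gaussian vector in $\R^n$, we find
\[
K_\infty=\frac{\E|\gamma|}{\sqrt{2\pi n}}=\frac1{\sqrt{\pi n}}\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)},
\]
which proves \eqref{E:meanZ}.

\subsection{The variances}
We may assume $|\psi|\le1$. Fix $\delta=\min\{\delta_0,\eta/(4L)\}$. The Voronoi cells of a maximal $\delta/2$-separated set, with ties broken by a fixed order, partition $M$ into finitely many Borel sets $Q$. Each has diameter at most $\delta$ and contains an open ball of radius $\delta/4$, so has volume at least $c$. Put $X_Q=\nu(\psi\mathbf 1_Q)$. We claim that for all cells $Q,Q'$, distinct or not,
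\begin{equation}\label{E:cells}
|\Cov(X_Q,X_{Q'})|\le C\int_Q\int_{Q'}\rho(x,y)^2\,dy\,dx.
\end{equation}

Suppose first that $\rho\le\eta$ on all of $Q\times Q'$. Then $Q\times Q'\subset U$, so
\[
\Cov(X_Q,X_{Q'})=\int_Q\int_{Q'}\psi(x)\psi(y)\big(K_2(x,y)-K_1(x)K_1(y)\big)\,dy\,dx,
\]
and \eqref{E:cells} follows from Lemma \ref{L:far}.

Otherwise $\rho>\eta$ at some point of $Q\times Q'$, and \eqref{E:Lip} gives $\rho\ge\eta/2$ on all of $Q\times Q'$. The integral in \eqref{E:cells} is then bounded below by a positive constant. On the other hand, by Lemma \ref{L:near},
\[
|\Cov(X_Q,X_{Q'})|\le\big(\E[\nu(Q)^2]\,\E[\nu(Q')^2]\big)^{1/2}\le C.
\]
This proves \eqref{E:cells}.

Summing over all pairs of cells and using $dx=\lambda^ndv_g$, we obtain
\[
\Var[\lambda^{-n}\nu(\psi)]\le C\int_M\int_M\rho(x,y)^2\,dv_g(y)\,dv_g(x).
\]
By \eqref{E:scale}, the bound \eqref{E:var} now follows from the next lemma.

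\begin{lemma}\label{L:L2}
For every $x\in M$ we have $\int_M\rho(x,y)^2\,dv_g(y)\le C/\dim H_\lambda$.
\end{lemma}

\begin{proof}
For $h\in H_\lambda$, let $J_h$ be formed from $h$ as $J$ is formed from $f$. With all norms taken in $L^2(M,g)$, integration by parts and Bochner's formula give
\[
\|\nabla h\|^2=\langle\Delta_gh,h\rangle\le C\lambda^2\|h\|^2,\qquad
\|\nabla^2h\|^2=\|\Delta_gh\|^2-\int_M\Ric_g(\nabla h,\nabla h)\,dv_g\le C\lambda^4\|h\|^2.
\]
Passing to the metric $\lambda^2g$ divides the pointwise norms of $\nabla h$ and $\nabla^2h$ by $\lambda$ and $\lambda^2$. Hence $\int_M|J_h|^2\,dv_g\le C\|h\|^2$.

Let $X=\sum_jb_ja_j$ be a coordinate of $J(x)$ in an orthonormal basis. By Lemma \ref{L:jet}, $\sum_jb_j^2\le C$. The function
\[
h=\E[Xf]=\Big(\frac{\vol_g(M)}{\dim H_\lambda}\Big)^{1/2}\sum_jb_j\varphi_j
\]
lies in $H_\lambda$ and satisfies $\|h\|^2\le C/\dim H_\lambda$. Since $\E[XJ(y)]=J_h(y)$, we get
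\[
\int_M\big|\E[XJ(y)]\big|^2\,dv_g(y)\le\frac C{\dim H_\lambda}.
\]
Summing over the coordinates of $J(x)$ proves the lemma, and with it Theorem \ref{T:main}.
\end{proof}

\section{The Weyl Bound: Proof of Proposition \ref{P:Weyl}}\label{S:Weyl}

We return to the metric $g$, and use four known facts.

\begin{enumerate}
\item[(a)] Let $B$ be a classical pseudodifferential operator of order $0$ with principal symbol $b$. Suppose no closed orbit of $G^t$ of length at most $T$ meets the microsupport of $B$. If $\chi$ is a Schwartz function and $\widehat\chi$ is supported in $(-T,T)$, then
\[
\sum_j\chi(\lambda_j-\lambda)\|B\varphi_j\|^2=\frac{\lambda^{n-1}}{(2\pi)^n}\int_{S^*M}|b|^2\int_\R\chi+o(\lambda^{n-1}).
\]
This is the leading term of the microlocalized wave trace formula; see \cite[\S\S1--2]{DG} and \cite[\S29.1]{Hor}.
\item[(b)] If every geodesic is closed, then $G^T=\mathrm{id}$ for some $T>0$ \cite{Wad}.
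\item[(c)] If $G^T=\mathrm{id}$, then for some $\theta\in\R$ the operator $e^{iT\sqrt{\Delta_g}}-e^{i\theta}$ is pseudodifferential of order $-1$ \cite[p.~53]{DG}, \cite{CdV}.
\item[(d)] If $G^t$ has least period $2\pi$, then the contact form $\alpha$ on $S^*M$ is a connection form for the circle orbibundle $S^*M\to S^*M/S^1$. Up to sign, $d\alpha/2\pi$ represents the real image of its integral Euler class \cite{KL}.
\end{enumerate}

\emph{Case 1: some geodesic does not close up in time at most $2\pi$.}
The lengths of closed geodesics are bounded below, so the union of the closed orbits of length at most $T$ is a closed set. We can therefore choose $T>2\pi$ and $B$ as in (a), with $b\not\equiv0$.

We take for $\chi$ a test function of Ingham's type \cite{Ing}. The first Dirichlet eigenvalue of $(-T/2,T/2)$ is $(\pi/T)^2<\frac14$, so there is a real even $\zeta\in C_c^\infty(-T/2,T/2)$ with $\int(\zeta')^2<\frac14\int\zeta^2$. Let
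\[
\chi(s)=s(1-s)\,\widehat\zeta\big(s-\tfrac12\big)^2.
\]
Then $\chi\le C\mathbf 1_{[0,1]}$, and $\widehat\chi$ is supported in $(-T,T)$. By Plancherel's theorem, $\int\chi$ is a positive multiple of $\int\big(\frac14\zeta^2-(\zeta')^2\big)>0$. Since $B$ is bounded on $L^2$, (a) gives \eqref{E:Weyl}.

\emph{Case 2: every geodesic closes up in time at most $2\pi$.}
We show that this forces $G^{2\pi}=\mathrm{id}$ and $\kappa\ne1$, contrary to the hypothesis. By (b), the flow has a least period $T$. It is then an effective circle action on the connected manifold $S^*M$, so its principal orbits have length $T$. Hence $T\le2\pi$.

By (c), $e^{iT\lambda_j}\to e^{i\theta}$, so the $\lambda_j$ approach an arithmetic progression of step $2\pi/T$. If $T<2\pi$, this makes $H_\lambda=\{0\}$ for arbitrarily large $\lambda$, which Definition \ref{D:IS} excludes. Thus $T=2\pi$.

Finally we use Weinstein's volume argument \cite{Wei}. By (d), the form $(d\alpha/2\pi)^{n-1}$ represents a rational class on the compact oriented orbifold $S^*M/S^1$, and so has a rational integral. Integrating along the fibers and using \eqref{E:kappa}, we find
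\[
\frac{(n-1)!}{\kappa}=\Big|\int_{S^*M}\alpha\wedge(d\alpha)^{n-1}\Big|\in(2\pi)^n\,\mathbb Q.
\]
As $\pi^n$ is irrational, $\kappa\ne1$. \qed

\end{document}
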